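\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem*{convention}{Convention}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SO}{SO}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[Extensions of tame symplectic groups on K3 surfaces]{Non-trivial extensions of tame symplectic groups on $K3$ surfaces lift to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

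\begin{abstract}
\noindent We give a short proof of Friesen's theorem that, in characteristic $p>11$, a finite symplectic group on a $K3$ surface which lies outside Mukai's classification has no non-trivial extension. We show by averaging that every non-trivial extension lifts to characteristic zero.
\end{abstract}
\maketitle

\section{Introduction}
Since the work of Nikulin \cite{Nik79}, a finite group $G$ of automorphisms of a $K3$ surface $X$ has been studied through its action on the line $H^0(X,\Omega^2_X)$. The kernel of this action is the \textit{symplectic subgroup} $G_s$. One calls $G$ an \textit{extension} of $G_s$, \textit{non-trivial} if $G\neq G_s$, and $[G:G_s]$ is its \textit{non-symplectic index}.

Mukai \cite{Muk88} showed that the finite groups acting faithfully and symplectically on complex $K3$ surfaces are the subgroups of eleven groups, the \textit{Mukai groups}. Further groups occur in positive characteristic. For $p>11$ they were determined by Dolgachev and Keum \cite{DK09} and by Ohashi and Sch\"utt \cite{OS24}.
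\begin{question}
Can one of these further groups have a non-trivial extension?
\end{question}
\noindent Friesen answered this as follows, and our purpose is to give a simpler proof.

\begin{Theorem}[{\cite[Theorem 1.1]{Fri26}}]\label{main}
Let $k$ be an algebraically closed field of characteristic $p>11$, and let $G$ be a finite group of automorphisms of a $K3$ surface $X$ over $k$. If $G_s$ has no faithful symplectic action on a complex $K3$ surface (equivalently, if it embeds into no Mukai group), then $G=G_s$.
\end{Theorem}

\noindent The proof in \cite{Fri26}, which is the only earlier one known to us, reduces to the superspecial $K3$ surface by the classification in \cite{DK09,OS24}. It then uses the tables of coinvariant sublattices of the Leech lattice \cite{HM16,OS24,WZ24} and excludes extensions by means of discriminant forms and Ogus' crystalline periods. We need none of this. Instead, we prove the contrapositive directly, in a stronger form.

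\begin{Theorem}\label{lift}
Let $X$ be a $K3$ surface over an algebraically closed field $k$ of any characteristic $p>0$. Let $G\subset\Aut(X)$ be a finite group with $p\nmid|G|$ and $G\neq G_s$. Then the following hold.
\begin{itemize}
\item[(i)] The surface $X$, together with the action of $G$, lifts to a smooth projective scheme over the ring of Witt vectors $W(k)$.
\item[(ii)] The group $G$ acts faithfully on a complex projective $K3$ surface, with the same symplectic subgroup $G_s$.
\end{itemize}
\end{Theorem}

\noindent The proof, given in Section \ref{tame}, has two steps. At each infinitesimal order the liftings of $X$ form an affine space, and the action of $G$ extends to the barycentre of an orbit. The obstruction to lifting an invariant ample line bundle then lies in $H^2(X,\cO_X)^G$, which is zero because $G\neq G_s$.

Both steps have precedents. Serre \cite[\S5]{Ser10} lifts actions of order prime to $p$ when $H^2(X,T_X)=H^2(X,\cO_X)=0$, for instance on rational surfaces. We follow his method and observe that the vanishing of $H^2(X,\cO_X)^G$ is enough. This is the analogue of Nikulin's result that a complex $K3$ surface with a non-symplectic automorphism of finite order is projective \cite[Theorem 3.1]{Nik79}. The closest earlier work on $K3$ surfaces is due to Jang. He proves Theorem \ref{lift}(i) for cyclic $G$ and odd $p$ \cite[Theorem 3.3]{Jan17}, and he lifts whole automorphism groups for weakly tame surfaces of finite height \cite[Theorem 3.7]{Jan17}. His proof uses a local Torelli theorem in crystalline cohomology, and in the supersingular case it already uses the non-trivial action on the two-form to lift an invariant polarization. Our contribution is the direct argument for all tame groups and the observation that it gives Theorem \ref{main}.

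As a supplement, Section \ref{mukai} treats the extensions of the Mukai groups. It is not needed for Theorem \ref{main}. We write $T(Y)$ for the transcendental lattice of a complex $K3$ surface $Y$.

\begin{Theorem}\label{corr}
Let $X$ be the superspecial $K3$ surface in characteristic $p>11$. Let $G$ be a finite group with a proper normal subgroup $N$ isomorphic to a Mukai group. Then $G$ acts faithfully on $X$ with symplectic subgroup $N$ if and only if it does so on a complex $K3$ surface $Y$ with
\begin{equation}\label{inert}
\left(\frac{-\det T(Y)}{p}\right)=-1.
\end{equation}
\end{Theorem}

\noindent This correspondence is due to Friesen \cite[Section 4.2]{Fri26}, who matches the symplectic subgroups and the non-symplectic indices. Here the whole group is matched. In Corollary \ref{indices} we recover the table of \cite[Theorem 1.2]{Fri26}. We do not treat the wild groups in characteristic $p\leq 11$.

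\begin{convention}
The field $k$ is algebraically closed of characteristic $p>0$. We write $W=W(k)$ and $W_n=W/p^nW$, and $K$ is the fraction field of $W$. A finite group is \textit{tame} if its order is prime to $p$. Group actions on schemes over a ring are by automorphisms over that ring.
\end{convention}

\section{Preliminaries}
\subsection{\texorpdfstring{$K3$}{K3} surfaces}
A $K3$ surface is a smooth projective geometrically connected surface $X$ with $\Omega^2_X\cong\cO_X$ and $H^1(X,\cO_X)=0$. It has no non-zero global vector fields, by Rudakov and Shafarevich \cite{RS76}. Since $T_X\cong\Omega^1_X$, Serre duality gives
\begin{equation}\label{vanishing}
H^0(X,T_X)=H^2(X,T_X)=0.
\end{equation}
The bound on $p$ enters Theorem \ref{main} only through the following result, which is also used in \cite{Fri26}.

\begin{Theorem}[{\cite[Theorem 2.1]{DK09}}]\label{nowild}
A $K3$ surface in characteristic $p>11$ has no automorphism of order $p$.
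\end{Theorem}

\subsection{Deformation theory}
We recall two general results of Grothendieck. Let $X_n$ be a smooth proper $W_n$-scheme with special fibre $X$. A \textit{lifting} of $X_n$ is a pair $(X',i)$, where $X'$ is a smooth $W_{n+1}$-scheme and $i\colon X_n\to X'$ is a $W$-morphism identifying $X_n$ with $X'\otimes W_n$. An isomorphism $(X',i)\to(X'',j)$ is a $W_{n+1}$-isomorphism $\varphi\colon X'\to X''$ with $\varphi\circ i=j$. We identify $p^nW/p^{n+1}W$ with $k$.

\begin{Proposition}[{\cite[Theorem 8.5.9]{Ill05}}]\label{deform}
If $H^2(X,T_X)=0$, then $X_n$ has a lifting. The isomorphism classes of liftings then form an affine space under the $k$-vector space $H^1(X,T_X)$, naturally with respect to isomorphisms of $X_n$. The automorphism group of each lifting is $H^0(X,T_X)$.
\end{Proposition}

\begin{Theorem}[{\cite[5.4.1 and 5.4.5]{EGA}}]\label{algebraize}
Let $(X_n,L_n)_{n\geq1}$ be a compatible system of proper $W_n$-schemes with line bundles, and assume that $L_1$ is ample. Then there is a projective $W$-scheme $\cX$ with compatible isomorphisms $\cX\otimes W_n\cong X_n$. Every compatible system of automorphisms of the $X_n$ comes from a unique automorphism of $\cX$.
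\end{Theorem}

\section{Extensions of tame group actions}\label{tame}
\subsection{Infinitesimal liftings}
Let $X$ be a $K3$ surface over $k$ and $G\subset\Aut(X)$ a finite group. Let $X_n$ be a smooth proper $W_n$-scheme with special fibre $X$, equipped with an action of $G$ which extends the action on $X$.

\begin{Lemma}\label{action}
If $G$ is tame, then $X_n$ has a lifting $X_{n+1}$ to which the action of $G$ extends.
\end{Lemma}
\begin{proof}
By \eqref{vanishing} and Proposition \ref{deform}, the isomorphism classes of liftings of $X_n$ form a non-empty affine space over $k$. The group $G$ acts on it by
\[
g\cdot(X',i)=(X',i\circ g^{-1}),
\]
and by naturality it acts by affine maps. As $|G|$ is invertible in $k$, we can form the barycentre $\frac1{|G|}\sum_{g\in G}g\cdot\xi$ of the orbit of any point $\xi$. It is fixed by $G$.

Let $(X_{n+1},i)$ represent this fixed point. For every $g\in G$ we have $(X_{n+1},i)\cong(X_{n+1},i\circ g)$, so there is an automorphism $\tilde g$ of $X_{n+1}$ with $\tilde g\circ i=i\circ g$. It is unique because $H^0(X,T_X)=0$. Uniqueness shows that $g\mapsto\tilde g$ is a homomorphism.
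\end{proof}

\begin{Lemma}\label{bundle}
Let $X_{n+1}$ be as in Lemma \ref{action}. If $G\neq G_s$, then the restriction map $\Pic(X_{n+1})^G\to\Pic(X_n)^G$ is bijective.
\end{Lemma}
\begin{proof}
By Serre duality, the representation $H^2(X,\cO_X)$ of $G$ is dual to the line $H^0(X,\Omega_X^2)$, on which $G$ acts non-trivially. Hence $H^2(X,\cO_X)^G=0$. The exact sequence of sheaves
\[
0\longrightarrow\cO_X\xrightarrow{\ f\mapsto1+p^nf\ }\cO_{X_{n+1}}^\times\longrightarrow\cO_{X_n}^\times\longrightarrow1
\]
is $G$-equivariant. Since $H^1(X,\cO_X)=0$, it gives an exact sequence of $G$-modules
\[
0\longrightarrow\Pic(X_{n+1})\longrightarrow\Pic(X_n)\longrightarrow H^2(X,\cO_X).
\]
Taking $G$-invariants is left exact, and the claim follows.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{lift}}
\begin{proof}[Proof of Theorem \ref{lift}]
(i) Put $X_1=X$ and $L_1=\bigotimes_{g\in G}g^*A$ for an ample line bundle $A$. Then $L_1$ is ample and its class is $G$-invariant. Lemmas \ref{action} and \ref{bundle} inductively give a compatible system of smooth proper $W_n$-schemes $X_n$ with $G$-actions and classes $L_n\in\Pic(X_n)^G$. By Theorem \ref{algebraize}, the $X_n$ and their actions come from a projective $W$-scheme $\cX$ with an action of $G$. Since every $X_n$ is smooth over $W_n$, the scheme $\cX$ is smooth over $W$ along $X$. By properness every non-empty closed subset of $\cX$ meets $X$, so $\cX$ is smooth over $W$.

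(ii) By semicontinuity, the generic fibre $\cX_K$ has $h^0(\cO)=1$ and $h^1(\cO)=0$. Since $H^1(X,\Omega_X^2)=0$, cohomology and base change shows that $H^0(\cX,\Omega^2_{\cX/W})=W\omega$ for a form $\omega$ whose reduction generates $H^0(X,\Omega_X^2)$. The zero locus of $\omega$ misses $X$ and is therefore empty. Thus $\cX_K$ is a $K3$ surface.

An element of $G$ which is the identity on $\cX_K$ is the identity on $\cX$ by flatness, and hence on $X$. So $G$ acts faithfully on $\cX_K$. Write $g^*\omega=\chi(g)\omega$. Then $\chi(g)\in W$ is a root of unity of order prime to $p$, so $\chi(g)=1$ if and only if $\chi(g)\equiv1\bmod p$. Thus the actions on $X$ and on $\cX_K$ have the same symplectic subgroup.

Finally, $\cX_K$ and the action of $G$ are defined over a finitely generated subfield of $K$. Embedding this subfield into $\mC$ gives the required complex $K3$ surface.
\end{proof}

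\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{nowild}, the group $G$ is tame. If $G\neq G_s$, then Theorem \ref{lift}(ii) gives a faithful symplectic action of $G_s$ on a complex $K3$ surface, contrary to the hypothesis.
\end{proof}

\begin{Remark}
The order of $G/G_s\subset k^\times$ is prime to $p$. Hence Theorem \ref{main} holds in every characteristic, provided that $G_s$ is tame. Neither hypothesis of Theorem \ref{lift} can be dropped. There are tame symplectic groups outside Mukai's classification \cite[Theorem 1.1]{OS24}. The wild group $\mathrm{PSU}(4,\mathbb F_{3^2})$ is also outside it, and it has an extension of index $4$ on the Fermat quartic in characteristic $3$ \cite[Section 5.2]{Fri26}.
\end{Remark}

\section{Extensions of Mukai groups}\label{mukai}
Let $p>11$ and let $X$ be the \textit{superspecial} $K3$ surface over $k$. This is the unique $K3$ surface whose N\'eron--Severi lattice has rank $22$ and determinant $-p^2$. The discriminant form of $\NS(X)$ is an anisotropic form on $(\mZ/p\mZ)^2$ \cite{Ogu79}.

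\subsection{Known results over the complex numbers}\label{known}
Let $Y$ be a complex $K3$ surface and $G\subset\Aut(Y)$ a non-trivial extension of a Mukai group $G_s$. We use the following results of Brandhorst and Hashimoto \cite[Sections 4 and 5]{BH21}. The surface $Y$ is projective of Picard number $20$. The lattice $M=H^2(Y,\mZ)^{G_s}$ is one of the fourteen positive definite lattices of rank $3$ in \cite[Table 1]{BH21}. The quotient $G/G_s$ is a cyclic subgroup of $\SO(M)$ of order $2$, $3$, $4$ or $6$. Its axis is spanned by an ample class $h$, and $T(Y)=h^\perp\subset M$. Conversely, for each of the fourteen lattices, every non-trivial cyclic subgroup of $\SO(M)$ arises in this way.

The prime factors of $|G|$ are at most $7$. So the averaging operators $e_{G_s}$ and $e_G$ are defined on the unimodular lattice $H^2(Y,\mZ_p)$. The image of the self-adjoint idempotent $e_{G_s}-e_G$ is $T(Y)\otimes\mZ_p$, which is therefore an orthogonal direct summand. It follows that $p\nmid\det T(Y)$.

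\begin{Proposition}\label{reduction}
A complex $K3$ surface $Y$ of Picard number $20$ is defined over a number field \cite{SI77}. After a finite extension, it has a smooth proper model at any given prime above $p\geq5$ \cite[Corollary 0.5]{Mat15}. If \eqref{inert} holds, then the geometric special fibre is the superspecial $K3$ surface \cite[Lemma 2.1 and Proposition 2.3]{Sch12}.
\end{Proposition}

\subsection{Proof of Theorem \ref{corr}}
\begin{proof}
Suppose that $G$ acts faithfully on $X$ with $G_s=N$. By Theorem \ref{nowild} it is tame. Let $Y$ be the complex surface constructed in the proof of Theorem \ref{lift}, and put $d=\det T(Y)$. Specialization embeds $\NS(Y)\cong\NS(\cX_{\overline K})$ isometrically into $\NS(X)$, and we compare determinants as in \cite{Shi09}. The lattice $\NS(Y)$ has rank $20$ and determinant $-d$, which is prime to $p$. Hence
\[
\NS(X)\otimes\mZ_p\cong(\NS(Y)\otimes\mZ_p)\oplus C[p],
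\]
where $C[p]$ is a unimodular $\mZ_p$-lattice $C$ of rank $2$ rescaled by $p$. Up to squares of units, $\det C=d$. The discriminant form of $\NS(X)$ is anisotropic, so $C$ is anisotropic modulo $p$. This means that $-d$ is not a square modulo $p$.

Conversely, suppose that $G$ acts faithfully with $G_s=N$ on a surface $Y$ satisfying \eqref{inert}. By Proposition \ref{reduction}, $Y$ has a smooth proper model $\cY$ over the ring of integers $R$ of a $p$-adic field, whose special fibre $Y_0$ becomes isomorphic to $X$ over $k$. Since $Y$ has no vector fields, its automorphisms are defined over $\overline{\mathbb Q}$, so we may assume that $G$ acts on the generic fibre. As $Y_0$ is not ruled, automorphisms of the generic fibre specialize to birational maps of $Y_0$ \cite[Theorem 1]{MM64}. That is, $G$ preserves the local ring $\cO$ of $\cY$ at the generic point of $Y_0$. Birational self-maps of a $K3$ surface are automorphisms, so $G$ acts on $Y_0$.

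Let $\pi\in R$ be a uniformizer. If $g\in G$ acts trivially on $Y_0$, then it acts trivially on each $\pi^j\cO/\pi^{j+1}\cO$. Its order is prime to $p$, so it acts trivially on each $\cO/\pi^j\cO$, and $g=1$. Thus the action on $Y_0$ is faithful. Reducing a generator of $H^0(\cY,\Omega^2_{\cY/R})$, as in the proof of Theorem \ref{lift}(ii), shows that its symplectic subgroup is $N$.
\end{proof}

\subsection{The non-symplectic indices}
Table \ref{axes} lists the norms $h^2$ of the primitive vectors on the rotation axes of $M$, read off from the Gram matrices in \cite[Table 1]{BH21}. A subscript gives the order of the group of rotations about the axis when that order is not $2$. A semicolon separates two lattices belonging to the same group. The fourth column uses the fact that $d=\det T(Y)$ equals $h^2\det M$ up to squares.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
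\hline
$N$ & $\det M$ & $h^2$ & $d$ up to squares & all $-d$ are squares mod $p$\\
\hline
$T_{48}$ & $384$ & $2_6,16,48$ & $3,6,2$ & $p\equiv1\bmod24$\\
$N_{72}$ & $324$ & $36_4,6,12$ & $1,6,3$ & $p\equiv1\bmod24$\\
$M_9$ & $216$ & $2_6,12,36$ & $3,2,6$ & $p\equiv1\bmod24$\\
$\mathfrak S_5$ & $300$ & $6,10,20;\ 4,20,60$ & $2,30,15;\ 3,15,5$ & $p\equiv1,49\bmod120$\\
$L_2(7)$ & $196$ & $2,14,28;\ 4_4,14,28$ & $2,14,7;\ 1,14,7$ & $p\equiv1,9,25\bmod56$\\
$H_{192}$ & $384$ & $4,8,12$ & $6,3,2$ & $p\equiv1\bmod24$\\
$T_{192}$ & $192$ & $4_6,8,24$ & $3,6,2$ & $p\equiv1\bmod24$\\
$\mathfrak A_{4,4}$ & $288$ & $8_4,12,24$ & $1,6,3$ & $p\equiv1\bmod24$\\
$\mathfrak A_6$ & $180$ & $2,12,30;\ 20_4,6,12$ & $10,15,6;\ 1,30,15$ & $p\equiv1,49\bmod120$\\
$F_{384}$ & $256$ & $4_4,8,16$ & $1,2,1$ & $p\equiv1\bmod8$\\
$M_{20}$ & $160$ & $40_4,4,8$ & $1,10,5$ & $p\equiv1,9\bmod40$\\
\hline
\end{tabular}
\medskip
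\caption{Rotation axes of the invariant lattices}\label{axes}
\end{table}

\begin{Corollary}[{cf.\ \cite[Theorem 1.2(ii)]{Fri26}}]\label{indices}
Let $N$ be a Mukai group and $n\geq2$. There is a finite group $G\subset\Aut(X)$ with $G_s\cong N$ and $[G:G_s]=n$ exactly in the following cases:
\begin{itemize}
\item $n=2$, and $p$ does not satisfy the congruence for $N$ in Table \ref{axes};
\item $n=4$, $p\equiv3\bmod4$, and $N$ is $N_{72}$, $L_2(7)$, $\mathfrak A_{4,4}$, $\mathfrak A_6$, $F_{384}$ or $M_{20}$;
\item $n\in\{3,6\}$, $p\equiv5\bmod6$, and $N$ is $T_{48}$, $M_9$ or $T_{192}$.
\end{itemize}
\end{Corollary}
\begin{proof}
By Theorem \ref{corr} and Section \ref{known}, such a group exists if and only if the row of $N$ contains an axis whose order is divisible by $n$ and for which $-d$ is not a square modulo $p$. Every axis has even order. Up to squares, $d=1$ for the axes of order $4$ and $d=3$ for those of order $6$. The congruences follow from quadratic reciprocity.
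\end{proof}

\end{document}
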